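\documentclass[leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cnstr}[thm]{Construction}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\MM}{\mathbb{M}}
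\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\sOp}{\mathrm{sOp}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Nv}{N^{\otimes}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mul}{Mul}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator*{\colim}{colim}

\title{Rectification of parametrized and equivariant operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the operadic nerve of Nardin and Shah is an equivalence of homotopy theories. For a finite group $G$, we show that $G$-$\infty$-operads are presented by simplicial operads with a $G$-action, and hence by equivariant dendroidal sets. We also show that the strict algebras over a simplicial $G$-operad present its $\infty$-categorical algebras in $G$-spaces if and only if the operad is $\Sigma$-free.
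\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to show that parametrized $\infty$-operads can be \emph{rectified}, that is, presented by operads whose axioms hold strictly. To fix ideas, let $G$ be a finite group. We start from the classical notion of an operad with norm maps, with the weak equivalences of Bonventre--Pereira \cite{BP22}.

\begin{dfn}\label{dfn:Goperad}
A \emph{simplicial $G$-operad} is a colored simplicial operad with an action of $G$, which may permute the colors. A map $g\colon O\to O'$ is a \emph{Dwyer--Kan equivalence} if the following hold.
\begin{enumerate}
\item The map $O(x_1,\dots,x_n;y)^\Gamma\to O'(gx_1,\dots,gx_n;gy)^\Gamma$ is a weak equivalence for every subgroup $\Gamma\le G\times\Sigma_n$ that stabilizes $(x_1,\dots,x_n;y)$ and meets $\Sigma_n$ trivially.
\item For every $H\le G$, the induced functor on homotopy categories of $H$-fixed colors and $H$-fixed unary operations is essentially surjective.
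\end{enumerate}
\end{dfn}

The $N_\infty$-operads and the little discs operads of representations are examples. Nardin and Shah \cite{NS} founded equivariant higher algebra on a different notion, that of a $\cT$-$\infty$-operad over an atomic orbital $\infty$-category $\cT$. The equivariant case is the orbit category $\cT=\OO_G$. They tie their definition to earlier ones in two ways. First, $\cT$-symmetric monoidal $\infty$-categories are the same as categorical Mackey functors \cite[Thm.~2.3.9]{NS}. Second, when $\cT$ is a $1$-category, every \emph{simplicial colored $\cT$-operad} has a nerve which is a $\cT$-$\infty$-operad \cite[Prop.~2.5.6]{NS}. The second link is only a construction in one direction. We prove that it too is an equivalence.

\subsection{Summary of results}

The following two theorems are proved together as Theorem~\ref{thm:main}.

\begin{ithm}\label{thm:A}
Let $\cT$ be an atomic orbital $1$-category. The operadic nerve exhibits the $\infty$-category of $\cT$-$\infty$-operads as the localization of the category of simplicial colored $\cT$-operads at the Dwyer--Kan equivalences.
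\end{ithm}

\begin{ithm}\label{thm:B}
Let $G$ be a finite group. The $\infty$-category of $G$-$\infty$-operads is the localization of the category of simplicial $G$-operads at the Dwyer--Kan equivalences.
\end{ithm}

There is no restriction on the colors or on the nullary operations. By the Quillen equivalence of \cite{BP22}, Theorem~\ref{thm:B} also identifies $G$-$\infty$-operads with equivariant dendroidal sets.

Next we compare algebras (Theorem~\ref{thm:algebras}). Recall that an operad is \emph{$\Sigma$-free} if $\Sigma_n$ acts freely on its $n$-ary operations for every $n$.

\begin{ithm}\label{thm:C}
Let $O$ be a simplicial $G$-operad with associated $G$-$\infty$-operad $\cO$. Let $W$ be the class of maps of strict $O$-algebras in simplicial $G$-sets that are weak equivalences on all fixed points. The comparison functor from $\Alg(O)[W^{-1}]$ to the $\infty$-category of $\cO$-algebras in $G$-spaces is an equivalence if and only if $O$ is $\Sigma$-free.
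\end{ithm}

The proofs do not use that $\cT$ is atomic or orbital. With operads defined over spans, Theorem~\ref{thm:A} holds for every small category equipped with a class of norms (Definition~\ref{dfn:norms}). Theorems~\ref{thm:B} and~\ref{thm:C} hold for every discrete group, with norms along subgroups of finite index. We do not treat compact Lie groups or strict algebras in $G$-spectra.

The main step is a computation of free $\cT$-$\infty$-operads, valid over any $\infty$-category $\cT$ (Theorem~\ref{thm:free}). When $\cT$ is a $1$-category, it shows that the free operad on a set of operations has discrete spaces of operations. Operads with fixed colors are then the homotopy algebras of an ordinary algebraic theory, and such algebras can be rectified. A separate localization argument allows the colors to vary.

\subsection{Related work}

For $\cT=\OO_G$ the nerve was first constructed by Bonventre \cite{Bon}, who stated the expectation that it is an equivalence. The closest earlier results are due to Stewart \cite{Ste1}. She proved that one-colored $G$-$\infty$-operads are monadic over $G$-symmetric sequences, that the derived nerve is conservative, and that it is an equivalence on operads with discrete spaces of operations. Our Theorem~\ref{thm:free} and Proposition~\ref{prp:discrete} extend the first and last of these. Bonventre--Pereira \cite{BP21} compared the two strict notions of Theorems~\ref{thm:A} and~\ref{thm:B} in the case of one color. Blom--Loubaton--Ruit \cite{BLR} describe $G$-$\infty$-operads as complete Segal presheaves on layered trees, which is another non-strict model.

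The comparison of algebras is raised for $N_\infty$-operads in the introduction of \cite{NS}. Marc \cite{Mar1,Mar2} rectified $N_\infty$-algebras in $G$-spaces, and showed that the forgetful functor preserves sifted homotopy colimits for every one-colored $\Sigma$-free $G$-operad. The introduction of \cite{Mar2} records as open both the comparison of operads and the general rectification of algebras.

For the trivial group, simplicial operads and $\infty$-operads are equivalent by \cite{CM,Bar,CHH}, and algebras are rectified in \cite{PS}. We do not use these results. We do borrow two ideas from the non-equivariant theory. One is Haugseng's view of $\infty$-operads as Lawvere theories over spans \cite{Hau}. The other is the use of free monads and cartesian transformations by Gepner--Haugseng--Kock \cite{GHK}.

\section{Parametrized $\infty$-operads and the nerve}

\subsection{First definitions}

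Let $\cT$ be a small $\infty$-category, whose objects we call \emph{orbits}. Let $\FF\subset\PSh(\cT)$ be the full subcategory of finite coproducts of orbits. We write $\Spc$ and $\Cat$ for the $\infty$-categories of spaces and of small $\infty$-categories. Localizations of large categories are formed in a larger universe.

\begin{dfn}\label{dfn:norms}
A \emph{class of norms} is a wide subcategory $\cN\subset\FF$ that contains the equivalences and is closed under finite coproducts, such that pullbacks of maps in $\cN$ along arbitrary maps exist in $\FF$ and lie in $\cN$.
\end{dfn}

\begin{exm}
If $\cT$ is orbital, we may take $\cN=\FF$. If $\cT=\OO_G$ for a discrete group $G$, we may take the maps with finite fibers. A non-atomic example is given by the connected schemes of finite type over a noetherian base, with the finite \'etale maps as norms.
\end{exm}

Fix $\cT$ and $\cN$. Let $\Span$ be the $\infty$-category of spans $U\leftarrow Z\to V$ in $\FF$ whose forward leg lies in $\cN$; see \cite{CHLL} for this setting. A span is \emph{inert} if its forward leg is an equivalence, and \emph{active} if its backward leg is. Finite coproducts in $\FF$ are products in $\Span$, with inert projections.

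\begin{dfn}\label{dfn:operad}
A \emph{$\cT$-$\infty$-operad} $\cO$ is a functor $p\colon\cO^\otimes\to\Span$ from a small $\infty$-category such that:
\begin{enumerate}
\item Inert morphisms admit $p$-cocartesian lifts, which we also call inert.
\item For a finite coproduct $U=\coprod U_i$, inert transport is an equivalence $\cO^\otimes_U\simeq\prod\cO^\otimes_{U_i}$.
\item For $y\in\cO^\otimes_U$, the inert morphisms $y\to y_i$ exhibit $y$ as the product of the $y_i$ in $\cO^\otimes$.
\end{enumerate}
Morphisms are functors over $\Span$ that preserve inert morphisms. We write $\Op$ for the resulting $\infty$-category.
\end{dfn}

This agrees with the definition of Nardin and Shah, which is made over the $\cT$-$\infty$-category $\underline{\FF}_{\cT,*}$ of pointed finite $\cT$-sets.

\begin{thm}[{\cite[\S5.2]{BHS} for $\OO_G$; \cite[App.~A]{Ste1} in general}]\label{thm:models}
Let $\cT$ be atomic orbital and $\cN=\FF$. Pullback along the source functor $s\colon\underline{\FF}_{\cT,*}\to\Span$, $[U\to V]\mapsto U$, is an equivalence from $\Op$ to the $\infty$-category of $\cT$-$\infty$-operads of \cite{NS}.
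\end{thm}

\subsection{Flagged operads}

An operad $\cO$ has a presheaf of colors $\cO^\simeq\colon V\mapsto(\cO^\otimes_V)^\simeq$ on $\cT$.

\begin{dfn}
A \emph{flagging} of $\cO$ is a map $X\to\cO^\simeq$ in $\PSh(\cT)$ that is surjective on $\pi_0$ at every orbit. We write $\Op^X$ for the $\infty$-category of operads flagged by a fixed presheaf $X$.
\end{dfn}

Fix $X$. Put $\cC=\PSh(\cT)_{/X}$, with final object $1$. Let $\cA\subset\cC$ be the full subcategory of those $a$ whose underlying presheaf $|a|$ lies in $\FF$. We call $a$ an orbit if $|a|$ is one. For $Y\in\cC$ we write $Y(a)=\Map_\cC(a,Y)$. This identifies $\cC$ with the $\infty$-category $\PSh^\times(\cA)$ of presheaves on $\cA$ that take finite coproducts to products.

\begin{lem}\label{lem:flagged}
$\Op^X$ is the $\infty$-category of those factorizations
\[\cA^\op\xrightarrow{\;j\;}\cO^\otimes\xrightarrow{\;p\;}\Span\]
of the functor $\cA^\op\to\FF^\op\to\Span$ in which $j$ is essentially surjective, preserves finite products, and takes every morphism to a $p$-cocartesian morphism.
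\end{lem}

\begin{proof}
The inert morphisms of an operad form a left fibration over $\FF^\op$. By (2) it is classified by $U\mapsto\Map(U,\cO^\simeq)$. So a map $X\to\cO^\simeq$ is the same as a functor $j$ over $\Span$ that takes every morphism to an inert one. Such a $j$ preserves finite products by (3), and it is essentially surjective exactly when the map is a flagging.

Conversely, take a factorization as in the statement. Every object of $\cO^\otimes_U$ is equivalent in that fiber to some $ja$, so $j$ supplies all inert lifts. Hence (1) and (3) hold, and every map of factorizations preserves inert morphisms. The functor in (2) is essentially surjective because $X(U)\simeq\prod X(U_i)$. It is fully faithful by (3) and the universal property of cocartesian morphisms.
\end{proof}

\begin{dfn}
An \emph{arity} is a triple $c=(f;a,b)$ with $a,b\in\cA$ and $f\colon|a|\to|b|$ in $\cN$. It is a \emph{corolla} if $b$ is an orbit. For $\cO\in\Op^X$, let $\Mul_\cO(c)$ be the fiber of
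\begin{equation}\label{eq:maps}
\Map_{\cO^\otimes}(ja,jb)\longrightarrow\Map_\Span(|a|,|b|)
\end{equation}
over the active morphism $f$. We call $\cO$ \emph{discrete} if all these spaces are discrete.
\end{dfn}

A span from $|a|$ to $|b|$ amounts to a map $\phi\colon z\to a$ in $\cA$ together with an arity $(f;z,b)$. Since $j\phi$ is cocartesian, $o\mapsto o\circ j\phi$ identifies $\Mul_\cO(f;z,b)$ with the fiber of \eqref{eq:maps} over this span. Since $j$ preserves products, each $\Mul_\cO(f;z,b)$ is a finite product of values on corollas.

\begin{lem}\label{lem:sifted}
\leavevmode
\begin{enumerate}
\item Let $j_i\colon\cB\to L_i$ be a sifted diagram of essentially surjective functors out of a small $\infty$-category, with colimit $j\colon\cB\to L$. Then $j$ is essentially surjective and $\Map_L(ja,jb)\simeq\colim_i\Map_{L_i}(j_ia,j_ib)$.
\item $\Op^X$ has sifted colimits, and they are computed in $\Cat$. The functors $\cO\mapsto\Mul_\cO(c)$, for $c$ a corolla, preserve them and are jointly conservative.
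\end{enumerate}
\end{lem}

\begin{proof}
(1): Put $Z^i_n=\Map([n],L_i)\times_{(L_i^\simeq)^{n+1}}(\cB^\simeq)^{n+1}$. This is a Segal space with completion $L_i$. Its fiber over $(a_0,\dots,a_n)$ is $\prod_k\Map_{L_i}(j_ia_{k-1},j_ia_k)$. Sifted colimits of spaces commute with finite products and with base change along a fixed map. Hence $\colim_iZ^i$ is a Segal space with space of objects $\cB^\simeq$ and with the asserted mapping spaces. Its completion is $L$, because the functor from simplicial spaces to $\Cat$ is a left adjoint. Completion is surjective on objects and does not change mapping spaces \cite{Rez}.

(2): By (1) and the same two commutation properties, the conditions of Lemma~\ref{lem:flagged} are stable under sifted colimits, and $\Mul(c)$ preserves these colimits. A morphism of $\Op^X$ is essentially surjective. It is fully faithful if it is an equivalence on all $\Mul(c)$, by the description of the fibers of \eqref{eq:maps}.
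\end{proof}

\subsection{The $\cT$-operadic nerve}

In this subsection, $\cT$ is a $1$-category and $X$ is a presheaf of sets. A \emph{cartesian map} of arities $(f';a',b')\to(f;a,b)$ is a pair of maps $\phi\colon a'\to a$ and $\psi\colon b'\to b$ that form a pullback square in $\FF$ with $f'$ and $f$. We then write $f'=\psi^*f$ and $a'=\psi^*a$.

\begin{dfn}
A \emph{strict $\cT$-operad} $O$ with colors $X$ consists of the following data.
\begin{enumerate}
\item Sets $O(c)$, indexed by arities, with base change maps $o\mapsto\psi^*o$ that are functorial in cartesian maps. We require $O$ to take finite coproducts of arities to products.
\item Identities in $O(\id;a,a)$ and compositions $O(g;b,d)\times O(f;a,b)\to O(gf;a,d)$, which are unital, associative and compatible with base change.
\end{enumerate}
A \emph{simplicial colored $\cT$-operad} is a simplicial object in strict $\cT$-operads with constant colors. We write $\sOp_\cT$ for their category, in which morphisms may change the colors.

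A morphism is a \emph{Dwyer--Kan equivalence} if it is a weak equivalence on every $O(c)$ and, for every orbit $V$, it is essentially surjective on the category with objects $X(V)$ and morphism sets $\pi_0O(\id_V;x,y)$.
\end{dfn}

For $\cN=\FF$ this is \cite[Def.~2.5.4]{NS}, except that we do not ask the $O(c)$ to be Kan complexes. This does not affect the localization, since $\mathrm{Ex}^\infty$ preserves finite products and so provides a functorial replacement.

\begin{cnstr}\label{cnstr:nerve}
Let $O$ be a strict $\cT$-operad. We define a $(2,1)$-category $\Nv O$ with the same objects as $\cA$. A morphism $a\to b$ is a triple $(\phi\colon z\to a,\ f,\ o\in O(f;z,b))$. A $2$-morphism is an isomorphism of the underlying spans whose base change map matches the labels. The composite of $(\phi,f,o)$ with $(\psi\colon w\to b,g,o')$ is
\[(\psi^*z\to z\to a,\quad g\circ\psi^*f,\quad o'\circ\psi^*o).\]
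The axioms for $O$ ensure that the associativity and unit isomorphisms of $\Span$ respect labels. Put $j\phi=(\phi,\id,\id)$. The conditions of Lemma~\ref{lem:flagged} hold, and $\Mul_{\Nv O}(c)=O(c)$.

For a simplicial colored $\cT$-operad $O$, put $\Nv O=\colim_{[n]\in\Delta^\op}\Nv O_n$ in $\Op^X$. This colimit is computed in $\Cat$, so it is functorial also for maps that change the colors.
\end{cnstr}

By Lemma~\ref{lem:sifted}, $\Mul_{\Nv O}(c)$ is the homotopy type of $O(c)$. Hence a morphism of $\sOp_\cT$ is a Dwyer--Kan equivalence if and only if its nerve is an equivalence in $\Op$.

\begin{prp}\label{prp:agree}
Let $\cT$ be atomic orbital and $\cN=\FF$. For $O$ valued in Kan complexes, $s^*\Nv O$ is naturally equivalent to the nerve of \cite[\S2.5]{NS}.
\end{prp}

\begin{proof}
That nerve is the coherent nerve of a simplicial category $\mathbf C$ over $\underline{\FF}_{\cT,*}$. Its objects are the pairs $([U\to V],x\in X(U))$, and its morphisms are the morphisms of $\underline{\FF}_{\cT,*}$ labelled by operations as above. So its category of $n$-simplices is $\mathbf C_n\simeq s^*\Nv O_n$.

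Let $\mathbf C^{\Delta^n}$ be obtained by cotensoring the mapping complexes with $\Delta^n$. The functors $\mathbf C_n\to\mathbf C^{\Delta^n}\leftarrow\mathbf C$ are natural in $[n]$, and the second is an equivalence. They give a functor from $\colim_n\mathbf C_n$ to the coherent nerve of $\mathbf C$, which is an equivalence by Lemma~\ref{lem:sifted}(1). By the same lemma, $\colim_ns^*\Nv O_n\to s^*\Nv O$ is an equivalence.
\end{proof}

\section{Free parametrized operads}

In this section, $\cT$ is any small $\infty$-category with a class of norms, and $X$ is any presheaf of spaces. We construct free operads as free algebraic theories, and then verify that these theories are operads.

\subsection{Theories}

We will use the following recognition principle twice.

\begin{prp}[{\cite[Cor.~4.7.3.18]{HA}, \cite[Prop.~5.5.8.22]{HTT}}]\label{prp:recognition}
Let $\cE$ be a small $\infty$-category with finite coproducts, and let $\cD$ have sifted colimits. Let $u\colon\cD\to\PSh^\times(\cE)$ be conservative, preserve sifted colimits, and have a left adjoint $F$. Then $\cD\simeq\PSh^\times(\cE')$, where $\cE'\subset\cD$ is the full subcategory on the objects $Fe$ with $e\in\cE$.
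\end{prp}

A \emph{theory} is an essentially surjective functor $j\colon\cA^\op\to L$ that preserves finite products. Theories form a full subcategory $\Th$ of $\Cat_{\cA^\op/}$. Let $\Mod(L)=\Fun^\times(L,\Spc)$ be the $\infty$-category of functors that preserve finite products.

The restriction $u_L\colon\Mod(L)\to\cC$ is conservative and preserves limits and sifted colimits. Its left adjoint satisfies $F_La=\Map_L(ja,-)$ for $a\in\cA$. So the monad $M_L=u_LF_L$ preserves sifted colimits, and
\[M_L(a)(b)=\Map_L(ja,jb).\]

Now let $P\colon\cC\to\cC$ preserve sifted colimits, and let $\Alg(P)$ be the $\infty$-category of pairs $(Y,PY\to Y)$. We recall Ad\'amek's construction of free algebras in the form of \cite[\S4]{GHK}. The forgetful functor $u\colon\Alg(P)\to\cC$ is conservative, creates sifted colimits, and has a left adjoint $F$ with
\begin{equation}\label{eq:adamek}
uF\simeq\colim_nQ_n,\qquad Q_0=\id,\qquad Q_{n+1}=\id\sqcup PQ_n.
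\end{equation}
The first transition map $t_0\colon Q_0\to Q_1$ is the summand inclusion, and $t_{n+1}=\id\sqcup Pt_n$. The map $Q_{n+1}\to uF$ is the unit on the first summand and the composite $PQ_n\to PuF\to uF$ on the second.

By Proposition~\ref{prp:recognition}, there is a theory $L_P$ with $\Mod(L_P)\simeq\Alg(P)$ over $\cC$.

\begin{lem}\label{lem:freetheory}
There is an equivalence $\Map_\Th(L_P,L)\simeq\Nat(P,M_L)$, natural in $L\in\Th$.
\end{lem}

\begin{proof}
Let $L'$ be a theory. A functor $\Mod(L)\to\Mod(L')$ over $\cC$ preserves limits and sifted colimits, so it has a left adjoint under $\cC$. Passing to left adjoints and applying \cite[Prop.~5.5.8.15]{HTT} identifies such functors with the finite coproduct preserving functors $L'^{\,\op}\to\Mod(L)$ under $\cA$. These land in $L^\op$. So restriction of models is an equivalence $\Map_\Th(L',L)\simeq\Map_{/\cC}(\Mod(L),\Mod(L'))$. For $L'=L_P$ we obtain natural equivalences
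\[\Map_\Th(L_P,L)\simeq\Map_{/\cC}(\Mod(L),\Alg(P))\simeq\Nat(Pu_L,u_L)\simeq\Nat(P,u_LF_L).\]
The last holds because precomposition with $u_L$ is left adjoint to precomposition with $F_L$.
\end{proof}

\subsection{Symmetric sequences}

Let $S$ be the full subcategory of $\Span$ on the objects $|a|$ with $a\in\cA$. This is a theory. We write $\Sym=M_S$ and $\Sigma_X=\Sym(1)$. For $Y\in\cC$ and $b\in\cA$, we have
\[\Sym(Y)(b)\simeq\colim_{Z\to|b|}\Map_{\PSh(\cT)}(Z,Y),\]
where the colimit runs over the space of norms with target $|b|$. Indeed, the two sides agree for $Y\in\cA$ and preserve sifted colimits in $Y$.

So $\Sigma_X(b)$ is the space of arities $(f;z,b)$, and the fiber of $\Sym(Y)(b)\to\Sigma_X(b)$ over such an arity is $Y(z)$.

\begin{dfn}
A \emph{symmetric sequence} is an object $K\to\Sigma_X$ of $\cC_{/\Sigma_X}$. We put $P_K(Y)=K\times_{\Sigma_X}\Sym(Y)$.
\end{dfn}

The functor $P_K$ preserves sifted colimits and comes with a map $\theta\colon P_K\to\Sym$. If $(f_k;z_k,b)$ denotes the arity of $k\in K(b)$, then
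\begin{equation}\label{eq:PK}
P_K(Y)(b)\simeq\colim_{k\in K(b)}Y(z_k).
\end{equation}
For $\cO\in\Op^X$, write $M_\cO$ for the monad of the theory $\cO^\otimes$. Its \emph{underlying symmetric sequence} is $K_\cO=M_\cO(1)$. Recall that a natural transformation is \emph{cartesian} if its naturality squares are pullbacks.

\begin{lem}\label{lem:cartesian}
$\Op^X$ is the full subcategory of $\Th_{/S}$ on those $L$ for which $M_L\to\Sym$ is cartesian on $\cA$. For $\cO\in\Op^X$ we have $M_\cO\simeq P_{K_\cO}$ over $\Sym$, and the fiber of $K_\cO(b)\to\Sigma_X(b)$ over an arity $c$ is $\Mul_\cO(c)$.
\end{lem}

\begin{proof}
Let $\phi\colon a'\to a$ be a map in $\cA$. Evaluating the naturality square of $\phi$ at all $b$ gives the squares of mapping spaces which express that $j\phi$ is cocartesian. So the first claim is Lemma~\ref{lem:flagged}.

The $\infty$-category $\cA$ has finite coproducts, so it is sifted, and $1=\colim_{a\in\cA}a$. Descent in the presheaf $\infty$-category $\cC$ \cite[Thm.~6.1.3.9]{HTT} now shows that $M_\cO(a)\to K_\cO\times_{\Sigma_X}\Sym(a)$ is an equivalence for $a\in\cA$. Both sides preserve sifted colimits, so the same holds on $\cC$. The last claim follows because $c=(f;a,b)$ is the image of the active morphism $f\in\Sym(a)(b)$.
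\end{proof}

\subsection{Construction of free operads}

\begin{thm}\label{thm:free}
The functor $\Op^X\to\cC_{/\Sigma_X}$, $\cO\mapsto K_\cO$, preserves sifted colimits and is monadic. Its left adjoint $\Fr$ satisfies
\[M_{\Fr K}\simeq\colim_nQ_n,\qquad Q_0=\id,\qquad Q_{n+1}=\id\sqcup P_KQ_n.\]
\end{thm}

\begin{proof}
Put $P=P_K$. By Lemma~\ref{lem:freetheory}, $\theta$ corresponds to a map of theories $L_P\to S$. We first show that this makes $L_P$ an operad.

We begin by describing the $P$-algebra structure induced on a model $Y$ of $S$. On the fiber of \eqref{eq:PK} over $k\in K(b)$, it is a map $Y(z_k)\to Y(b)$, natural in $Y$. By the Yoneda lemma, this is the action of a morphism $|z_k|\to|b|$ of $S$. Taking $Y=F_Sz_k$ shows that this morphism is $\theta(k,\id_{z_k})$, which is the active morphism $f_k$.

Next we show by induction that $Q_n(-)(b)\to\Sym(-)(b)$ is a cartesian transformation of functors on $\cA$, for every $b\in\cA$. For $n=0$ this map is the unit $\Map_\cA(b,-)\to\Sym(-)(b)$. It is the base change of the point $(\id;b,b)$ of $\Sigma_X(b)$, so it is cartesian.

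For the inductive step, both sides take coproducts in $b$ to products, so we may assume that $b$ is an orbit. Then
\[Q_{n+1}(a)(b)\simeq\Map_\cA(b,a)\ \sqcup\ \colim_{k\in K(b)}Q_n(a)(z_k).\]
On the first summand, the map to $\Sym(a)(b)$ is again the unit. The map $M_{L_P}(a)\to\Sym(a)$ is a map of $P$-algebras. So by the previous paragraph, on the fiber over $k$ our map is the composite
\[Q_n(a)(z_k)\longrightarrow\Sym(a)(z_k)\xrightarrow{\ f_k\circ-\ }\Sym(a)(b).\]
The first arrow is cartesian in $a$ by induction. The second sends a span $|a|\leftarrow Z\to|z_k|$ to $|a|\leftarrow Z\to|b|$. It is thus the base change of the map $\Sigma_X(z_k)\to\Sigma_X(b)$, so it too is cartesian in $a$.

Colimits of spaces are universal, so cartesian transformations with a fixed target are closed under colimits. This completes the induction. It also shows, by \eqref{eq:adamek}, that $M_{L_P}\to\Sym$ is cartesian on $\cA$. Hence $L_P\in\Op^X$ by Lemma~\ref{lem:cartesian}.

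For $\cO\in\Op^X$, Lemmas~\ref{lem:freetheory} and~\ref{lem:cartesian} give natural equivalences
\[\Map_{\Op^X}(L_P,\cO)\simeq\Nat_{/\Sym}\bigl(P,\ K_\cO\times_{\Sigma_X}\Sym\bigr)\simeq\Map_{/\Sigma_X}(P(1),K_\cO).\]
The second holds because a map from $P$ to a constant functor is a map out of its value on the final object. Since $P(1)=K$, we may take $\Fr K=L_P$.

Finally, $\cO\mapsto K_\cO$ is conservative and preserves sifted colimits, by Lemmas~\ref{lem:sifted} and~\ref{lem:cartesian}. It is therefore monadic by \cite[Thm.~4.7.3.5]{HA}.
\end{proof}

Suppose that $\cT$ is a $1$-category and $X$ is a presheaf of sets. Then $\Sigma_X(b)$ is a groupoid. The automorphism group $\Aut(c)$ of $c=(f;a,b)$ is the group of automorphisms of $a$ over $|b|$.

\begin{dfn}
A discrete operad $\cO$ is \emph{$\Sigma$-free} if $\Aut(c)$ acts freely on $\Mul_\cO(c)$ for every corolla $c$. Equivalently, $K_\cO$ is a presheaf of sets. A strict operad is $\Sigma$-free if its nerve is, and a simplicial one is $\Sigma$-free if it is so in each degree.
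\end{dfn}

\begin{cor}\label{cor:discrete}
Let $\cT$ be a $1$-category, and let $X$ and $K$ be presheaves of sets. Then $\Fr K$ is discrete and $\Sigma$-free.
\end{cor}

\begin{proof}
By \eqref{eq:PK}, $P_K$ preserves presheaves of sets. Hence $K_{\Fr K}=\colim_nQ_n(1)$ is a presheaf of sets. The fibers of a map from a set to a groupoid are discrete.
\end{proof}

\section{Rectification of operads}

From now on, $\cT$ is a $1$-category and $X$ is a presheaf of sets. For a strict operad $O$, we abbreviate $K_{\Nv O}$ and $M_{\Nv O}$ to $K_O$ and $M_O$.

\subsection{Discrete operads and simplicial resolutions}

\begin{prp}\label{prp:discrete}
The nerve is an equivalence from the category of strict $\cT$-operads with colors $X$ to the full subcategory of discrete operads in $\Op^X$.
\end{prp}

\begin{proof}
For discrete $\cO$, put $h\cO(c)=\Mul_\cO(c)$, with identities and composition taken from $\cO^\otimes$. Let $(\phi,\psi)$ be a cartesian map of arities. Its pullback square identifies the two composites around a square in $\Span$. As $j\phi$ is cocartesian, for each operation $o$ there is a unique operation $\psi^*o$ with
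\[(\psi^*o)\circ j\phi\simeq j\psi\circ o\]
over this identification. By uniqueness, base change is functorial and compatible with identities and composition. It takes coproducts to products because $j$ preserves products. So $h$ is a functor to strict operads, and $h\Nv\cong\id$ by construction.

The maps \eqref{eq:maps} are coverings of groupoids, so $\cO^\otimes$ is a $(2,1)$-category and $p$ is faithful on $2$-morphisms. The fiber over a span $(\phi,f)$ consists of the morphisms $o\circ j\phi$ with $o\in h\cO(f;z,b)$. Isomorphisms of spans act on these fibers by base change. Composition is given by
\[(o'\circ j\psi)\circ(o\circ j\phi)\simeq(o'\circ\psi^*o)\circ j(\psi^*z\to z\to a).\]
These are the formulas of Construction~\ref{cnstr:nerve}. So $(\phi,f,o)\mapsto o\circ j\phi$ defines a pseudofunctor $\Nv h\cO\to\cO^\otimes$ over $\Span$ and under $\cA^\op$. Its coherence conditions hold because they hold after applying $p$. It is an equivalence, so $\Nv$ is essentially surjective.

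Let $\cO'$ be discrete. Then $K_{\cO'}\to\Sigma_X$ has discrete fibers. By the monadicity in Theorem~\ref{thm:free}, $\Map(\cO,\cO')$ is the totalization of a cosimplicial set whose first term is $\Map_{/\Sigma_X}(K_\cO,K_{\cO'})$. So it is a set, and $h$ is faithful. Together with $h\Nv\cong\id$, this shows that $\Nv$ is fully faithful.
\end{proof}

The next lemma is a variant of the rigidification theorem of Badzioch and Bergner \cite{Bad,Ber}.

\begin{lem}\label{lem:resolution}
Let $\cD$ have sifted colimits and let $I$ be a set. Let $U\colon\cD\to\Spc^I$ be conservative, preserve sifted colimits, and have a left adjoint $F$. Call $d$ discrete if $Ud$ is a family of sets. Let $\cD_0$ be a full subcategory of discrete objects that contains $FA$ for every family of sets $A$. Then geometric realization
\[\Fun(\Delta^\op,\cD_0)\longrightarrow\cD\]
is a localization at the maps that $U$ takes to families of weak equivalences of simplicial sets.
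\end{lem}

\begin{proof}
Let $\cE$ be spanned by the $FA$ with $\coprod_iA_i$ finite. It is a $1$-category, since these objects are discrete. By Proposition~\ref{prp:recognition}, $\cD\simeq\PSh^\times(\cE)$, and the category $\cD_1$ of all discrete objects consists of the set-valued presheaves. So $\Fun(\Delta^\op,\cD_1)$ is the category of product-preserving functors from $\cE^\op$ to simplicial sets. This is a simplicial model category with objectwise weak equivalences, and it presents $\PSh^\times(\cE)$ \cite[Prop.~5.5.9.1, Cor.~5.5.9.3]{HTT}. By \cite[Thm.~1.3.4.20]{HA}, the lemma holds for $\cD_0=\cD_1$.

For a simplicial object $d$ of $\cD_1$, let $Dd$ be the diagonal of its comonadic resolution, so that $(Dd)_n=(FU)^{n+1}d_n$. This is a simplicial object of $\cD_0$. The resolution splits after applying $U$, so the natural map $Dd\to d$ is a weak equivalence. Hence $D$ and the inclusion induce inverse equivalences between the localizations of $\Fun(\Delta^\op,\cD_0)$ and $\Fun(\Delta^\op,\cD_1)$.
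\end{proof}

\begin{exm}\label{exm:resolution}
Let $I$ be a set of representatives for the corollas $c=(f;a_c,b_c)$, and put $U\cO=(\Mul_\cO(c))_{c\in I}$. By Theorem~\ref{thm:free}, $U\colon\Op^X\to\Spc^I$ has the left adjoint $A\mapsto\Fr(\coprod_cA_c\times b_c)$. By Lemma~\ref{lem:sifted} and Corollary~\ref{cor:discrete}, Lemma~\ref{lem:resolution} applies with $\cD_0$ the category of all discrete operads, or of the $\Sigma$-free ones.
\end{exm}

\subsection{Operads with a group action}

Let $G$ be a discrete group and $\cT=\OO_G$, with the maps with finite fibers as norms. We identify a $G$-set $Y$ with the presheaf $G/H\mapsto Y^H$. This embedding is fully faithful, and it preserves coproducts and increasing unions. In this subsection, $X$ is a $G$-set.

\begin{cnstr}
Let $O$ be a $G$-operad in sets with colors $X$. We index the inputs of its operations by arbitrary finite sets. For an arity $(f;a,b)$ with colorings $x\colon|a|\to X$ and $y\colon|b|\to X$, put
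\[\iota O(f;a,b)=\Bigl(\,\prod_{v\in|b|}O\bigl((x_u)_{u\in f^{-1}(v)};y_v\bigr)\Bigr)^G.\]
With pointwise composition and base change, this is a strict $\cT$-operad. Applying $\iota$ in each degree gives a functor $\iota\colon\sOp^G\to\sOp_\cT$, where $\sOp^G$ is the category of simplicial $G$-operads.
\end{cnstr}

For $|b|=G/H$, this set is $O(x_1,\dots,x_n;y)^\Gamma$, where $\Gamma$ is the graph of the action of $H$ on the fiber of $f$. Every signature and subgroup in Definition~\ref{dfn:Goperad}(1) arises in this way. So $\iota$ preserves and detects Dwyer--Kan equivalences.

For $b\in\cA$ with $|b|=G/H$, let $e\colon b_e\to b$ be the projection from $G$, with the induced coloring. The group $H$ acts on $b_e$ over $b$. Call $Y\in\cC$ \emph{Borel} if $Y(b)\to Y(b_e)^{hH}$ is an equivalence for all such $b$. Borel objects are closed under limits, and the Borel presheaves of sets are exactly the $G$-sets over $X$.

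If $Y$ is a $G$-set over $X$, then $\Sym(Y)(b)$ is the groupoid of finite $H$-sets with an $H$-map to $Y$. This is the groupoid of homotopy $H$-fixed points of the groupoid of finite sets over $Y$. So $\Sym(Y)$ is Borel. In particular, $\Sigma_X$ is Borel.

\begin{lem}\label{lem:borel}
\leavevmode
\begin{enumerate}
\item On $G$-operads in sets with colors $X$, the functor $\iota$ is fully faithful. A strict $\cT$-operad $O'$ lies in its essential image if and only if $K_{O'}$ is Borel.
\item If the symmetric sequence $K$ is a $G$-set, then $P_K$ preserves $G$-sets over $X$, and $\Fr K$ lies in the essential image of $\Nv\iota$.
\item A $G$-operad $O$ is $\Sigma$-free in the usual sense if and only if $\iota O$ is $\Sigma$-free.
\end{enumerate}
\end{lem}

\begin{proof}
(1): A $G$-set over $G$ is the product of $G$ with its fiber over the identity. So corollas with $|b|=G$ are the same as ordinary finite families of colors with an output color. The values of a strict $\cT$-operad $O'$ on these corollas form an ordinary operad $O'_e$. Base change along right translations gives it an action of $G$. We have $(\iota O)_e\cong O$.

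Base change along the maps $G\to|b|$, $g\mapsto gv$, defines a morphism $O'\to\iota(O'_e)$. It is the unit of an adjunction whose counit is the isomorphism just found. So $\iota$ is fully faithful, and $O'$ lies in its essential image exactly when $O'(c)\to O'(e^*c)^H$ is bijective for every corolla $c$. These are the maps induced on fibers by $K_{O'}(b)\to K_{O'}(b_e)^{hH}$ over the equivalence $\Sigma_X(b)\simeq\Sigma_X(b_e)^{hH}$.

(2): For a $G$-set $Y$, the object $P_K(Y)=K\times_{\Sigma_X}\Sym(Y)$ is Borel. It is a presheaf of sets by \eqref{eq:PK}, hence a $G$-set. So each $Q_n(1)$ is a $G$-set. By \eqref{eq:PK}, $P_K$ also preserves injections, so the transition maps are injective. Thus $K_{\Fr K}=\colim_nQ_n(1)$ is a $G$-set. Now apply (1), Corollary~\ref{cor:discrete} and Proposition~\ref{prp:discrete}.

(3): For corollas with $|b|=G$, the two conditions coincide. For a general corolla $c$, both $\Aut(c)\to\Aut(e^*c)$ and $\iota O(c)\to\iota O(e^*c)$ are injective.
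\end{proof}

\subsection{The comparison theorem}

We need two results on localization. The first is dual to \cite[Prop.~2.1.4]{Hin}.

\begin{prp}[Hinich]\label{prp:hinich}
Let $q\colon\cE\to\cB$ be a cartesian fibration. Let $W_\cE$ and $W_\cB$ be the classes of morphisms inverted by given functors out of $\cE$ and $\cB$, and assume $q(W_\cE)\subset W_\cB$. Suppose that:
\begin{enumerate}
\item cartesian lifts of morphisms in $W_\cB$ lie in $W_\cE$;
\item the transport functors between fibers preserve $W_\cE$;
\item transport along a morphism in $W_\cB$ induces an equivalence of localized fibers.
\end{enumerate}
Then $\cE[W_\cE^{-1}]\to\cB[W_\cB^{-1}]$ is the cartesian fibration classified by $b\mapsto\cE_b[W_\cE^{-1}]$.
\end{prp}

\begin{prp}\label{prp:rezk}
Let $\pi\colon\cE\to\cB$ be a functor of $\infty$-categories. Suppose that the fibers of $\Fun([n],\cE)\to\Fun([n],\cB)$ are weakly contractible for all $n$. Then $\pi$ is a localization at the morphisms that it inverts.
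\end{prp}

\begin{proof}
Let $W$ be this class. The Rezk nerve of $(\cE,W)$ has as $n$-th space the classifying space of the subcategory of $\Fun([n],\cE)$ on the transformations with components in $W$. By hypothesis, this space is $\Map([n],\cB)$. The $\infty$-category associated to the Rezk nerve is $\cE[W^{-1}]$ by \cite[Thm.~3.8]{MG}. (For ordinary categories, the proposition is the Key Lemma of \cite{Hin}.)
\end{proof}

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item For every small category $\cT$ with a class of norms, $\Nv\colon\sOp_\cT\to\Op$ is a localization at the Dwyer--Kan equivalences.
\item For every discrete group $G$, with $\cT=\OO_G$ and the maps with finite fibers as norms, $\Nv\iota\colon\sOp^G\to\Op$ is a localization at the Dwyer--Kan equivalences.
\end{enumerate}
\end{thm}

\begin{proof}
We treat the two cases together. Write $\sOp$ for the source, and suppress $\iota$. Let $\cX\subset\PSh(\cT)$ consist of the presheaves of sets in case (1), and of the $G$-sets in case (2). In both cases, $\cX$ is a full subcategory that contains the orbits and is closed under coproducts. Let $\Op^\cX$ be the $\infty$-category of flagged operads $(\cO,X\to\cO^\simeq)$ with $X\in\cX$. The nerve factors as
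\[\sOp\xrightarrow{\;\nu\;}\Op^\cX\xrightarrow{\;\pi\;}\Op.\]
Let $W_0$ be the class of Dwyer--Kan equivalences that are isomorphisms on colors.

\emph{Step 1: $\nu$ is a localization at $W_0$.} For fixed $X\in\cX$, the functor $\nu$ is a localization on the fibers over $X$. In case (1), this follows from Proposition~\ref{prp:discrete} and Example~\ref{exm:resolution}. In case (2), take for $\cD_0$ the essential image of the $G$-operads in sets. It is a full subcategory and contains the free objects, by Lemma~\ref{lem:borel}, so Lemma~\ref{lem:resolution} again applies.

The functor $\sOp\to\cX$ is a cartesian fibration, by restriction of colors. So is $\Op^\cX\to\cX$: given $X'\to X\to\cO^\simeq$, pass to the full suboperad on the image of $X'$. The cartesian morphisms of $\Op^\cX$ are thus the fully faithful ones, and $\nu$ preserves cartesian morphisms. Apply Proposition~\ref{prp:hinich} with $W_\cE=W_0$ and $W_\cB$ the isomorphisms. It shows that $\sOp[W_0^{-1}]\to\Op^\cX$ is a map of cartesian fibrations over $\cX$ that is an equivalence on fibers. Hence it is an equivalence.

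\emph{Step 2: $\pi$ is a localization at the class $W_1$ of morphisms that it inverts.} We use Proposition~\ref{prp:rezk}. The fiber over $\cO_0\to\dots\to\cO_n$ is the $\infty$-category of diagrams $X_\bullet\colon[n]\to\cX$ with a map $X_\bullet\to\cO_\bullet^\simeq$ that is a flagging at each index.

This fiber is nonempty. Indeed, choose flaggings $Z_k\to\cO_k^\simeq$ by coproducts of orbits, and put $X_i=\coprod_{k\le i}Z_k$. It also has binary coproducts, computed in presheaves. For a fixed object $X'_\bullet$, the maps $X_\bullet\to X_\bullet\sqcup X'_\bullet\leftarrow X'_\bullet$ connect the identity functor to a constant one. So the fiber is weakly contractible.

\emph{Step 3.} Let $w\colon(\cO,X)\to(\cO',X')$ lie in $W_1$. It is fully faithful, hence cartesian over some $g\colon X\to X'$. By Step 1, we have $(\cO',X')\simeq\nu O'$ for some $O'\in\sOp$ with colors $X'$. Then $w$ is equivalent to the image under $\nu$ of $g^*O'\to O'$. This map is a Dwyer--Kan equivalence, because its nerve is an equivalence.

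Consequently, a functor out of $\sOp$ inverts the Dwyer--Kan equivalences if and only if it factors through $\nu$ and the factorization inverts $W_1$. By Step 2, this proves the theorem.
\end{proof}

Theorems~\ref{thm:A} and~\ref{thm:B} follow, by Theorem~\ref{thm:models} and Proposition~\ref{prp:agree}.

\begin{rem}
If $\cT$ is any atomic orbital $\infty$-category, then each slice $\cT_{/V}$ is a $1$-category \cite[Prop.~2.5.1]{NS}. So Theorem~\ref{thm:A} gives a strict model for $\cT_{/V}$-$\infty$-operads at every orbit $V$.
\end{rem}

\section{Rectification of algebras}

For $\cO\in\Op^X$, we take $\Mod(\cO)=\Fun^\times(\cO^\otimes,\Spc)$ as the $\infty$-category of \emph{$\cO$-algebras in $\cT$-spaces}. In the setting of \cite{NS}, these are the algebras for the $\cT$-cartesian structure on $\cT$-spaces; see \cite{Ste2}. Our strategy is to rectify an operad and an algebra simultaneously, and then to pass to a fiber.

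\subsection{Pairs of an operad and an algebra}

Let $\cP\to\Op^X$ be the cartesian fibration classified by $\Mod$. Its objects are the pairs $(\cO,Y)$ with $Y\in\Mod(\cO)$. Let $U$ send a pair to the family of all spaces $\Mul_\cO(c)$ and $Y(b)$, for corollas $c$ and orbits $b\in\cA$.

\begin{lem}\label{lem:pairs}
The $\infty$-category $\cP$ has sifted colimits, and both $U$ and the projection to $\Op^X$ preserve them. The functor $U$ is conservative and has a left adjoint. On families of sets, this left adjoint takes values of the form $(\Fr K,F_{\Fr K}B)$, where $K$ and $B$ are coproducts of orbits.
\end{lem}

\begin{proof}
Pairs $(L,Y\colon L\to\Spc)$ are equivalent to $\infty$-categories over $[1]$ whose fiber over $0$ is a point $\bot$. Here $L$ is the fiber over $1$ and $Y=\Map(\bot,-)$; this is the description of correspondences as bimodules \cite{AF}. For a pair in $\cP$, this $\infty$-category receives an essentially surjective functor from $\{\bot\}\sqcup\cA^\op$. The claims about sifted colimits now follow from Lemma~\ref{lem:sifted}, as does conservativity.

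For $K\in\cC_{/\Sigma_X}$ and $B\in\cC$, the two adjunctions give
\[\Map_\cP\bigl((\Fr K,F_{\Fr K}B),(\cO,Y)\bigr)\simeq\Map_{/\Sigma_X}(K,K_\cO)\times\Map_\cC(B,u_\cO Y).\]
This yields the left adjoint, as in Example~\ref{exm:resolution}.
\end{proof}

An \emph{algebra} over a strict $\cT$-operad $O$ is a presheaf of sets $Y$ over $X$, with maps $O(f;a,b)\times Y(a)\to Y(b)$ that are compatible with base change, identities and composition. This is the same as a set-valued object of $\Mod(\Nv O)$, on which $(\phi,f,o)$ acts by $y\mapsto o\cdot\phi^*y$. By Proposition~\ref{prp:discrete}, the discrete objects of $\cP$ are therefore the pairs of a strict operad and an algebra over it.

Suppose that $O$ is a $G$-operad and $Y$ is a $G$-set over $X$. Then $Y(b)=Y(b_e)^H$, so an $\iota O$-algebra structure on $Y$ is determined by the corollas with $|b|=G$. It is thus the same as an $O$-algebra structure in $G$-sets. With Lemma~\ref{lem:borel}(1), this shows that pairs of a $G$-operad and an algebra in $G$-sets form a full subcategory of $\cP$.

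\begin{cnstr}
Let $O$ be a simplicial colored $\cT$-operad or a simplicial $G$-operad, with colors $X$. In the second case we suppress $\iota$. Let $\Alg(O)$ be the category of $O$-algebras in simplicial presheaves over $X$, respectively in simplicial $G$-sets over $X$. Let $W$ be the class of maps that are weak equivalences at every orbit.

An algebra $Y$ gives a simplicial object $(\Nv O_n,Y_n)$ of $\cP$. Its realization is a pair $(\Nv O,RY)$, where $RY(b)$ is the homotopy type of $Y(b)$. We obtain the \emph{comparison functor}
\[R\colon\Alg(O)[W^{-1}]\longrightarrow\Mod(\Nv O).\]
\end{cnstr}

\subsection{The comparison theorem for algebras}

The following lemma is proved with May's two-sided bar construction \cite{May}.

\begin{lem}\label{lem:invariance}
Let $g\colon O\to O'$ be a Dwyer--Kan equivalence of $\Sigma$-free simplicial colored $\cT$-operads, or of $\Sigma$-free simplicial $G$-operads, that is the identity on colors. Then $g^*\colon\Alg(O')[W^{-1}]\to\Alg(O)[W^{-1}]$ is an equivalence.
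\end{lem}

\begin{proof}
Each $K_{O_n}$ is a presheaf of sets, so $M_{O_n}=P_{K_{O_n}}$ preserves presheaves of sets. In the equivariant case it preserves $G$-sets, by Lemma~\ref{lem:borel}. Hence $\Alg(O)$ is the category of algebras for the monad $(\MM_OY)_n=M_{O_n}(Y_n)$.

The expression $K\times_{\Sigma_X}\Sym(Y)$ preserves sifted colimits in each of $K$ and $Y$. So the realization of $\MM_OY$ is $M_{\Nv O}$ applied to the realization of $Y$. It follows that $\MM_O$ and $\MM_{O'}$ preserve weak equivalences, and that $\MM_OY\to\MM_{O'}Y$ is always a weak equivalence.

Let $B(O',O,Y)$ be the diagonal of the bar construction $[k]\mapsto\MM_{O'}\MM_O^kY$. It is an $O'$-algebra, and it preserves weak equivalences in $Y$. There are natural maps of algebras
\[Y\leftarrow B(O,O,Y)\to g^*B(O',O,Y),\qquad B(O',O,g^*Y')\to B(O',O',Y')\to Y'.\]
The two augmentations are weak equivalences because they have extra degeneracies. The other two maps are diagonals of degreewise weak equivalences. So $B(O',O,-)$ induces an inverse to $g^*$.
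\end{proof}

\begin{thm}\label{thm:algebras}
\leavevmode
\begin{enumerate}
\item If $O$ is a $\Sigma$-free simplicial colored $\cT$-operad, or a $\Sigma$-free simplicial $G$-operad, then $R$ is an equivalence.
\item If $O$ is a simplicial $G$-operad that is not $\Sigma$-free, then $R$ is not essentially surjective.
\end{enumerate}
\end{thm}

\begin{proof}
(1): Let $\cD_0\subset\Op^X$ be the full subcategory of $\Sigma$-free strict operads, and let $\cP_0\subset\cP$ be that of the discrete pairs over them. In the equivariant case, restrict further to $G$-operads and to algebras in $G$-sets. These subcategories contain the free objects on families of sets, by Corollary~\ref{cor:discrete} and Lemmas~\ref{lem:borel} and~\ref{lem:pairs}. By Lemma~\ref{lem:resolution}, both horizontal functors in the commutative square
\[\begin{array}{ccc}
\Fun(\Delta^\op,\cP_0)&\longrightarrow&\cP\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
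\Fun(\Delta^\op,\cD_0)&\longrightarrow&\Op^X
\end{array}\]
are localizations.

The left vertical functor is a cartesian fibration with fibers $\Alg(O)$. Restriction along a map of operads does not change the underlying simplicial presheaf, so hypotheses (1) and (2) of Proposition~\ref{prp:hinich} hold. Hypothesis (3) is Lemma~\ref{lem:invariance}. Therefore the square identifies $\Alg(O)[W^{-1}]$ with the fiber of $\cP$ over $\Nv O$. This identification is $R$.

(2): There is a corolla $c=(f;z,b)$ and an element $\sigma\ne\id$ of $\Aut(c)$ that fixes a simplex of $O(c)$. Then $\sigma$ also fixes a vertex $o$. Let $\phi\colon z\to a$ be the quotient of the $G$-set $|z|$ by the group generated by $\sigma$, with the induced coloring.

Now $\sigma$ is an automorphism of the morphism $(\phi,f,o)\colon a\to b$ of $\Nv O_0$. It thus defines a loop in $M_{O_0}(a)(b)$. The image $\gamma$ of this loop in $M_{\Nv O}(a)(b)$ is essential, because it maps to the nontrivial loop $\sigma$ in the groupoid $\Map_\Span(|a|,|b|)$.

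Suppose that the free algebra $F_{\Nv O}\,a$ were equivalent to $RY$. Choose a vertex of $Y(a)$ in the component of the unit. This vertex factors the map of $\Nv O_0$-algebras $F_{\Nv O_0}a\to F_{\Nv O}\,a\simeq RY$ through $Y_0$. So $M_{O_0}(a)(b)\to M_{\Nv O}(a)(b)$ factors through the set $Y_0(b)$, and $\gamma$ is null. This is a contradiction.
\end{proof}

This proves Theorem~\ref{thm:C}.

\begin{exm}
Let $G$ be finite. The singular complex of the little discs operad of a representation $V$ is $\Sigma$-free. So its strict algebras present the algebras in $G$-spaces over the $G$-$\infty$-operad $\mathbb{E}_V$.

If $O$ is an $N_\infty$-operad, then each $\Mul_{\Nv O}(c)$ is contractible or empty, according to whether or not $c$ lies in the indexing system of $O$. So $\Nv O$ is the subcategory of $\Span$ on the spans with admissible forward leg. In this case, Theorem~\ref{thm:algebras} recovers Marc's description of $N_\infty$-algebras as higher Mackey functors \cite{Mar1,Mar2}.
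\end{exm}

\end{document}
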